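\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bT}{\mathbb T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cU}{\mathcal U}
\newcommand{\cR}{\mathcal R}
\newcommand{\fh}{\mathfrak h}
\newcommand{\sK}{\mathsf K}
\newcommand{\sT}{{\mathsf T}}
\newcommand{\sh}{\mathsf t}
\newcommand{\te}{\widetilde e}
\newcommand{\one}{\mathbf 1}
\newcommand{\Mbar}{\overline{\mathcal M}}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[An age criterion for remodeling]{An age criterion for the remodeling of linear quotient orbifolds}
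\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite group and $V$ a representation of $G\times\bC^\times$ with no zero weight. We prove that the equivariant descendant Gromov--Witten theory of $[V/G]$ is computed in all genera by an equivariant topological recursion on a compact curve if and only if $|\age(\gamma)-\age(\gamma^{-1})|\le1$ for every $\gamma\in G\times S^1$. The curve is constructed from a simply laced root system, possibly of infinite rank. The binary dihedral remodeling of Fang--Lan--Ma is a special case. The criterion also holds for the threefolds of type $E$, for certain non-Gorenstein threefolds, for polyhedral Calabi--Yau fivefolds, and for examples in every odd dimension. It fails for $[\bC^3/G]$ whenever $G\subset SL(3,\bC)$ is irreducible.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

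\subsection{Background and motivation}

\subsubsection{Remodeling for affine orbifolds}

The remodeling conjecture \cite{BKMP} expresses the Gromov--Witten (GW) theory of a toric Calabi--Yau threefold through the topological recursion \cite{EO} on its mirror curve. It is now a theorem \cite{EO2,FLZ1,FLZ2}, including descendants \cite{FLYZ}. Among the affine targets $[\bC^3/G]$, it covers those with $G$ abelian.

Fang--Lan--Ma \cite{FLM} proved a nonabelian case. Their target is $[\bC^2/\Gamma]\times\bC$, with $\Gamma$ binary dihedral and torus weights $(\nu,\nu,-2\nu)$. They show that its stable descendant invariants and free energies are computed by the $\bZ_2$-equivariant recursion of \cite{GKL} on a type-$D$ Toda curve.

\subsubsection{The general problem}

That theorem fixes the group, the dimension and the weights. We remove all three restrictions and determine exactly when a statement of this form is true.

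\subsection{The linear quotient orbifold}

Let $G$ be a finite group and $\bT=\bC^\times$. Let $V$ be an $N$-dimensional representation of $G\times\bT$ whose $\bT$-weights $w_1,\dots,w_N$ are nonzero, and put $\cX=[V/G]$. No Calabi--Yau condition is imposed. If $\gamma\in G\times S^1$ has eigenvalues $e^{2\pi ia_j}$ on $V$, with $0\le a_j<1$, then $\age(\gamma)=\sum_ja_j$. Put $\sigma(\gamma)=\age(\gamma)-\age(\gamma^{-1})$. The \emph{age condition} is
\begin{equation}\label{eq:age}
 |\sigma(\gamma)|\le1\qquad\text{for all }\gamma\in G\times S^1.
\end{equation}
This is a finite check, since $\sigma$ is piecewise linear.

We write $\Omega^\tau$ for the equivariant GW cohomological field theory (CohFT) of $\cX$, shifted by $\tau$. It converges on a neighborhood $\cU$ of the orbifold point $\tau=0$. It is semisimple there, with normalized canonical frame $\te_\alpha$ indexed by $\alpha\in\Irr G$.

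\subsection{The equivariant B-model}

An \emph{equivariant spectral curve} is a compact curve with an action of a finite group $W$, an invariant meromorphic form $dx$ with simple zeros, and data $dy,B$ with values in a real orthogonal representation of $W$. The precise definition is in Section~\ref{sec:graph}. For $W=1$ it gives the usual recursion. For the sign representation of $\bZ_2$ it gives the recursion used in \cite{FLM}.

Let $\theta_\alpha$ be the second-kind forms obtained by evaluating $B$ at the zeros of $dx$, and put $D\omega=d(\omega/dx)$. We call the curve a \emph{mirror curve of $\cX$ at $\tau$} if these forms can be indexed by $\Irr G$ so that
\begin{equation}\label{eq:mirror}
 \omega_{g,n}=(-1)^{g-1}\sum_{\alpha_j,k_j}
 \Bigl(\int_{\Mbar_{g,n}}\Omega^\tau_{g,n}(\te_{\alpha_1},\dots,\te_{\alpha_n})\prod_{j}\psi_j^{k_j}\Bigr)
 \bigotimes_{j=1}^nD^{k_j}\theta_{\alpha_j}
\end{equation}
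whenever $n>0$ and $2g-2+n>0$. This is the ancestor form of descendant remodeling \cite[\S7]{FLM}. Our $y$ differs from the one there by a factor $\sqrt{-1}$.

\subsection{Statement of the main results and outline of the proof}

\subsubsection{The age criterion}

Theorem~\ref{thm:main} states that the following are equivalent.
\begin{enumerate}
\item The age condition \eqref{eq:age} holds.
\item $\cX$ has a mirror curve at every point of a dense open subset of $\cU$.
\item $\cX$ has a mirror curve at some point of $\cU$.
\end{enumerate}
The curve in (2), which we call the \emph{McKay curve}, is a branched cover with explicit monodromy. Its kernel $B$ and its form $dy$ are characterized by period conditions that do not involve GW invariants.

\subsubsection{Descendants and free energies}

The McKay curve carries a cycle $\Gamma_h$ for each conjugacy class of $G$. Theorem~\ref{thm:desc} identifies the Laplace transforms of $\omega_{g,n}$ along these cycles with descendant GW series, multiplied by explicit Gamma factors. It also gives
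\[
 F_g=(-1)^{g-1}\int_{\Mbar_g}\Omega^\tau_{g,0},\qquad g\ge2.
\]

\subsubsection{Solutions of the age condition}

Section~\ref{sec:examples} makes the criterion explicit in several families.
\begin{itemize}
\item For nonabelian $G\subset SL(3,\bC)$, the orbifold $[\bC^3/G]$ has a mirror curve exactly when $w_1+w_2+w_3=0$. So remodeling holds for every reducible $G$ with Calabi--Yau weights. It fails for the target of \cite{FLM} with any other nonzero integer weights, and it fails for every irreducible $G$.
\item Proposition~\ref{prop:three} lists all solutions in dimension three. They include nonabelian quotients that are not Gorenstein.
\item For irreducible $G\subset SL(3,\bC)$, some product $[\bC^3/G]\times\bC^m$ has a mirror curve exactly when $G$ is tetrahedral, octahedral or icosahedral. One can take $m=2$, and the curves are of types $E_6,E_7,E_8$.
\item For $G=1$, the Calabi--Yau solutions correspond to the integral factorial ratios of height one. An example is $\bC^5$ with weights $(15,10,6,-30,-1)$.
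\end{itemize}
The negative statements concern \eqref{eq:mirror} for the curves of Section~\ref{sec:graph}. They do not exclude noncompact curves or modified recursions. We also leave open whether, for irreducible $G$, the free energies alone come from a spectral curve.

\subsubsection{Proof strategy}

The $R$-matrix at the orbifold point is the asymptotic series of a ratio of Gamma functions. Its Stokes data define an integral symmetric form on the representation ring of $G\times\bT$, and this form is positive semidefinite exactly when \eqref{eq:age} holds. On any mirror curve the form is a Gram matrix of vanishing cycles, which proves necessity. Conversely, a semidefinite form gives a root system and hence a branched cover. The oscillatory integrals of this cover have the same Stokes data as the A-model, and Liouville's theorem identifies the two $R$-matrices. No genus-zero mirror theorem or quantum McKay correspondence is needed.

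\subsection{Relation to previous work}

After \cite{FLM}, Fang--Lan \cite{FL} proved remodeling for the type-$D$ resolution, with Gamma-framed descendants, and Brini--Ma \cite{BM} proved the higher-genus quantum McKay correspondence in type $D$. Toda curves were proposed as nonabelian mirrors by Borot--Brini \cite{BB}. The genus-zero mirror theorem for all ADE resolutions is in \cite{BMS}. The solutions of \eqref{eq:age} with $G=1$ and weights $(1)$ or $(2,-1)$ correspond to the Hurwitz and spin Hurwitz curves \cite{EMS,GKL}. The use of Laplace transforms for descendants follows \cite{FLYZ,FL}.

The passage from Stokes data to reflection monodromy is due to Balser--Jurkat--Lutz and Dubrovin \cite{BJL,Dub}. For conformal Frobenius manifolds, spectral curves have been constructed from periods in \cite{DNOPS,Mil,XZ}; Milanov \cite{Mil} treats Weyl groups. Condition \eqref{eq:age} is an orbifold analogue of the interlacing criterion of Beukers--Heckman \cite{BH}, which Rodriguez-Villegas related to factorial ratios \cite{RV}.

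\subsection{Overview of the paper}

Section~\ref{sec:amodel} computes the Stokes data of the A-model. Section~\ref{sec:graph} defines the recursion, and Section~\ref{sec:necessity} proves necessity. Section~\ref{sec:curve} constructs the McKay curve, and Section~\ref{sec:compare} compares the $R$-matrices. Section~\ref{sec:remodel} proves the main theorems, and Section~\ref{sec:examples} treats examples. Appendix~\ref{app:toda} recovers the Toda curve of \cite{FLM}.

\section{Equivariant orbifold Gromov--Witten theory}\label{sec:amodel}

Each correlator is homogeneous in the equivariant parameter, which we set equal to $1$. Throughout, $s=1/z$. We write $V=V_+\oplus V_-$ according to the signs of the weights.

\subsection{The Givental--Teleman $R$-matrix}

The CohFT of $\cX$ is that of $BG$ twisted by $e_\bT(R\pi_*f^*V)^{-1}$. Its state space has a basis of sector classes $\one_{[h]}$. For $h\in G$, diagonalize $h$ and $\bT$ simultaneously, so that $h$ acts by $e^{2\pi ia_j}$, $0\le a_j<1$, on the line of weight $w_j$. Fix logarithms of the weights and put
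\[
 \mathbf e=\prod_jw_j,\qquad
 \phi_h=\sqrt{\mathbf e}\,|C_G(h)|\prod_jw_j^{-a_j}\,\one_{[h]}.
\]
We use three known results.

First, by \cite{JK,Tse} (see also \cite{LZ}), the algebra at $\tau=0$ has a normalized canonical frame with $\phi_h=\sum_\alpha\chi_\alpha(h)\te_\alpha$. One has $(\one,\phi_h)=\delta_{h,1}/\sqrt{\mathbf e}$, and the $R$-matrix at this point is
\begin{equation}\label{eq:tseng}
 R^{\rm orb}(z)\phi_h=\exp\Bigl(\sum_{j=1}^N\sum_{k\ge1}\frac{(-1)^kB_{k+1}(a_j)}{k(k+1)}\Bigl(\frac z{w_j}\Bigr)^k\Bigr)\phi_h .
\end{equation}
In matrix formulas, $\phi_h$ is the column $(\chi_\alpha(h))_\alpha$.

Second, denote by $\Omega[v,R,T]$ the CohFT obtained from the diagonal topological theory with values $v_\alpha^{2-2g-n}$ by the translation $T=O(z^2)$, followed by the action of a symplectic matrix $R=1+\sum_{k\geq1} R_kz^k$. The legs carry $R^{-1}(\psi)$. Write $\one=\sum_\alpha v_\alpha\te_\alpha(\tau)$. By \cite{Giv,Tel}, as a formal series in $\tau$,
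\[
 \Omega^\tau=\Omega[v,R,z(v-R^{-1}v)],\qquad R|_{\tau=0}=R^{\rm orb}.
\]
Let $U=\operatorname{diag}(u_\alpha)$ be the matrix of canonical coordinates, normalized to vanish at $\tau=0$. Let $\Psi$ express the frame at $\tau$ in the frame at $0$. Then $\Psi Re^{sU}$ solves the quantum differential equation. This means that
\begin{equation}\label{eq:ode}
 \Psi^{-1}d\Psi=[dU,R_1],\qquad dR_k=[dU,R_{k+1}]-[dU,R_1]R_k .
\end{equation}

Third, let $S(s)$ solve $dS=s\,d\tau\star S$ with $S|_{\tau=0}=1$. In the stable range, the descendant series at $\tau$ are given by \cite{KM}
\begin{equation}\label{eq:ancdesc}
 \Bigl\langle\!\!\Bigl\langle\frac{\phi_{h_1}}{1-s_1\bar\psi},\dots,\frac{\phi_{h_n}}{1-s_n\bar\psi}\Bigr\rangle\!\!\Bigr\rangle^\tau_{g,n}
 =\int_{\Mbar_{g,n}}\frac{\Omega^\tau_{g,n}(S(s_1)\phi_{h_1},\dots,S(s_n)\phi_{h_n})}{\prod_j(1-s_j\psi_j)} .
\end{equation}
Put $L=\Psi^{-1}S$. Two solutions with the same initial value agree, so as formal series in $u$,
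\begin{equation}\label{eq:birkhoff}
 R\,e^{sU}=L(s)R^{\rm orb}.
\end{equation}

\begin{lemma}[Convergence]\label{lem:conv}
On a polydisc $\cU$ about $u=0$, the series $\tau,\Psi,R_k$ converge, and $\|R_k\|\le C^kk!$ for a constant $C$. The matrix $L$ is invertible and entire in $s$, with $\|L\|\le C\exp(|s|\max_\alpha|u_\alpha|)$.
\end{lemma}

\begin{proof}
Put $f(u,\xi)=\sum_{k\ge1}R_k\xi^{k-1}/(k-1)!$. On a line $U=tA$ with $\|A\|\le1$, equation \eqref{eq:ode} reads
\[
 \partial_tf=[A,\partial_\xi f]-[A,f|_{\xi=0}]f .
\]
By \eqref{eq:tseng}, $f(0,\xi)$ has a convergent scalar majorant $F_0(\xi)$. Hence $f$ is majorized, uniformly in $A$, by the solution of $\partial_tF=2\partial_\xi F+2F^2$ with this initial value. That solution is $F_0(\xi+2t)/(1-2tF_0(\xi+2t))$, which converges near the origin. This proves the assertions about $R_k$. The others follow from \eqref{eq:ode} and the equations $d\tau=\sum v_\alpha\te_\alpha du_\alpha$ and $dL=(s\,dU-[dU,R_1])L$.
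\end{proof}

We use either $u$ or $\tau$ as a coordinate on $\cU$.

\subsection{The McKay form}

Put $\mathsf g_a(t)=\sqrt{2\pi}\,t^{t+a-1/2}e^{-t}/\Gamma(t+a)$. For $|\arg(\pm s)|<\pi$ and $|q|<1$, define
\begin{gather*}
 \Theta_h^\pm(s)=\prod_{\pm w_j>0}\mathsf g_{a_j}(w_js)\prod_{\pm w_j<0}\mathsf g_{1-a_j}(-w_js)^{-1},\\
 \sK_h(q)=\frac{\det(1-hq\mid V_+)}{\det(1-(hq)^{-1}\mid V_-)},
\end{gather*}
where $q$ acts through $\bT$. Let $\Theta^\pm$ and $\sK=\sum_{n\ge0}\sK_nq^n$ be the matrices with these eigenvalues on $\phi_h$. Thus
\[
 \sK(q)_{\beta\alpha}=\frac1{|G|}\sum_{h\in G}\chi_\beta(h)\chi_\alpha(h^{-1})\sK_h(q).
\]
The coefficients of $\sK_h$ are virtual characters, so each $\sK_n$ is an integer matrix, and $\sK_0=1$.

By Stirling's formula, both $\Theta^\pm$ have the asymptotic expansion $R^{\rm orb}(1/s)$. The reflection formula gives $\mathsf g_a(t)\mathsf g_{1-a}(-t)=1-e^{\pm2\pi i(t+a)}$ for $\pm\im t>0$. Therefore
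\begin{equation}\label{eq:jump}
 \Theta^+(s)=\begin{cases}\Theta^-(s)\,\sK(e^{2\pi is}),&\im s>0,\\
 \Theta^-(s)\,\sK(e^{-2\pi is})^\sT,&\im s<0.\end{cases}
\end{equation}
As $s\to0$, the function $\Theta_h^\pm(s)$ is a nonzero constant times $s^{\rho_\pm(h)}(1+O(|s|^{1/2}))$, where
\begin{equation}\label{eq:rho}
 \rho_\pm(h)=\age(h)+\dim V_\pm^h-\frac N2=\frac12\lim_{t\downarrow0}\sigma(he^{\mp2\pi it}).
\end{equation}
Note that $\rho_+(h)+\rho_-(h)=\sigma(h)$. The age condition implies $|\rho_\pm(h)|\le1/2$.

\begin{definition}\label{def:mckay}
Put $c(0)=2$, and $c(-n)=\sK_n$, $c(n)=\sK_n^\sT$ for $n>0$. The \emph{McKay form} on the free abelian group with basis $\delta_{\alpha,n}$, for $\alpha\in\Irr G$ and $n\in\bZ$, is
\[
 (\delta_{\beta,n},\delta_{\alpha,m})=c(n-m)_{\beta\alpha}.
\]
\end{definition}

\begin{lemma}\label{lem:positive}
The McKay form is positive semidefinite if and only if the age condition holds.
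\end{lemma}

\begin{proof}
The columns $\phi_h$ are orthogonal for the standard Hermitian product. So the Hermitian extension of the McKay form is the direct sum of the Toeplitz forms of the functions $\sK_h$. By the Carath\'eodory--Toeplitz theorem, it is semidefinite exactly when $\re\sK_h\ge0$ on the unit disk for every $h$. Since $\sK_h$ has no zeros there and $\sK_h(0)=1$, this is equivalent to $|\im\log\sK_h|\le\pi/2$.

The function $\im\log\sK_h$ is bounded and harmonic. Since $\arg(1-e^{2\pi ia})=\pi(a-\frac12)$ for $0<a<1$, its radial limit at each $q\in S^1$ is $\frac\pi2\sigma(hq)$. The Poisson formula gives the equivalence.
\end{proof}

\subsection{The A-model periods}

Put $x_\alpha=-u_\alpha$, and let $I(x)$ be the matrix with columns
\begin{equation}\label{eq:period}
 I_\alpha(x)=\sum_{k\ge0}(R_k)_{\bullet\alpha}\frac{(x-x_\alpha)^{k-3/2}}{\Gamma(k-1/2)},\qquad R_0=1.
\end{equation}
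Choose $0<r<1/4$ so that these series converge for $0<|x-x_\alpha|<5r$. Shrink $\cU$ so that $|u_\alpha|<r/2$, and let $\Delta_n$ be the disk $|x-2\pi in|<3r$.

The \emph{right} and \emph{left sectors} at $x_\alpha$ are given by $|\arg(\pm(x-x_\alpha))|\le\pi/4$. We will use Laplace transforms $s^{-1/2}\int_{x_\alpha}^\infty e^{-sx}(\cdot)\,dx$ along rays in these sectors, for functions odd in $\sqrt{x-x_\alpha}$. We take the finite part at $x_\alpha$, and fix the sign by $\re(\sqrt s\sqrt{x-x_\alpha})>0$. Put
\[
 \cR^\pm(s)=L(s)\Theta^\pm(s).
\]

\begin{proposition}\label{prop:periods}
For $u\in\cU$ the following hold.
\begin{enumerate}
\item The principal branch of $I$ continues to $\re x>r$. For each $n$, the function $I(x)-\frac12I(x-2\pi in)c(n)$ extends holomorphically to $\Delta_n$.
\item The Laplace transforms of $I$ in the right and left sectors are $\cR^\pm$. In particular, $\cR^\pm e^{-sU}\sim R(1/s)$ as $s\to\infty$ with $\pm\re s\ge0$.
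\item If the age condition holds, then $I=O(|x|^{-1-\varepsilon})$ at infinity in both sectors, for some $\varepsilon>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the orbifold point.}
The Stirling expansion of $\Theta^+$ is of Gevrey order one in every closed subsector of $|\arg s|<\pi$. Borel--Laplace inversion \cite{Bal} gives (2) in the right sector, together with
\begin{equation}\label{eq:hankel}
 I(x)=\frac1{2\pi i}\int e^{sx}s^{1/2}\Theta^+(s)\,ds ,
\end{equation}
where the contour encircles the negative axis counterclockwise. By \eqref{eq:jump}, $\Theta^+$ is bounded for $|\im s|\ge1$. We may therefore run the contour along $\im s=\pm1$, and $I$ is holomorphic for $\re x>0$.

Fix $m>0$, and work modulo functions holomorphic in $|\im x|<2\pi m$. Compact parts of the contour can be ignored. On the two half-lines $\im s=\pm1$, $\re s\le-1$, substitute \eqref{eq:jump} and expand $\sK$. The terms of order at least $m$ sum to $O(e^{-2\pi m|\im s|})$. Turning their contours to vertical half-lines shows that they can also be ignored. For the other terms, move both half-lines to $(-\infty,-1]$, where $\Theta^-$ is holomorphic. This gives
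\[
 I(x)\equiv-\sum_{|n|<m}P(x-2\pi in)c(n),\qquad
 P(x)=\frac1{2\pi}\int_1^\infty e^{-tx}t^{1/2}\Theta^-(-t)\,dt .
\]
Rotating the ray continues $P$ to $\bC\setminus\bR_{\le0}$. So $I+2P$ is holomorphic on $|x|<5r$, and $I(x)+P(x-2\pi in)c(n)$ is holomorphic on $|x-2\pi in|<5r$. Eliminating $P$ proves (1) on these larger disks.

Under the age condition, $s^{1/2}\Theta^+(s)$ is a constant plus $O(|s|^\varepsilon)$ near $0$. The constant contributes nothing to \eqref{eq:hankel}. Taking the contour along $\arg s=\pm5\pi/6$ proves (3). The left sector is treated in the same way with $\Theta^-$.

\emph{Step 2: general $u$.}
Write $L=\sum L_ks^k$. Lemma~\ref{lem:conv} and Cauchy's estimates give $\sum k!\|L_k\|r^{-k}<\infty$. Hence $L(\partial_x)F$ is defined at $x$ when $F$ is holomorphic on the closed disk of radius $r$ about $x$, and it is bounded by a constant times the supremum of $F$ there. On the double cover of $r<|x|<3r$ we have
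\[
 I=L(\partial_x)\bigl(I|_{u=0}\bigr),
\]
because both sides have the same Taylor series in $u$, by \eqref{eq:birkhoff}. Applying $L(\partial_x)$ to Step 1 gives (1) and (3). For (2), write the finite part as half the integral over a loop from infinity around $|x|=2r$, and integrate by parts term by term. The asymptotic expansion follows from Watson's lemma.
\end{proof}

\section{The reduced B-model graph sum}\label{sec:graph}

\subsection{Equivariant spectral curves}

We consider finite disjoint unions of \emph{pieces} $(C,W,\fh,dx)$. Here $C$ is a compact Riemann surface, possibly disconnected, and $W$ is a finite group acting generically freely on $C$. The space $\fh$ is a Euclidean representation of $W$, and $dx$ is an invariant meromorphic one-form with only simple zeros. It need not be exact. Unless stated otherwise, other forms and functions on $C$ are $\fh_\bC$-valued and $W$-equivariant.

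At a zero $p$ of $dx$, choose a coordinate $\zeta$ with $dx=\zeta\,d\zeta$. The stabilizer $W_p$ is trivial or acts by $\zeta\mapsto\pm\zeta$. Let $\fh_p$ be $\fh$ in the first case, and the $(-1)$-eigenspace of the involution in the second. Choose one zero $p$ in each orbit, and an orthogonal basis of $\fh_p$ whose vectors have squared length $1/|W_p|$. The resulting pairs $\alpha=(p_\alpha,b_\alpha)$ are the \emph{colors}. For a form $\omega$, put $\omega^\alpha=(\omega,b_\alpha)$. Write $\omega(p_\alpha)$ for the value of $\omega^\alpha/d\zeta$ at $p_\alpha$, when it is finite.

Let $B^{\rm std}$ be a fundamental bidifferential of $C$ invariant under the diagonal action of $W$; one exists by averaging. Let $\{\mathsf b_i\}$ be an orthonormal basis of $\fh$. A \emph{kernel} $B$ is the sum over the pieces of
\[
 \sum_{w\in W}(\mathrm{id}\times w)^*B^{\rm std}\otimes\sum_i\mathsf b_i\otimes w^{-1}\mathsf b_i ,
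\]
plus any symmetric tensor of holomorphic equivariant forms. For the sign representation of $\bZ_2$, the displayed expression is the Prym kernel. We put $\theta_\alpha=B(\cdot,p_\alpha)$. This form has polar part $|W_{p_\alpha}|b_\alpha\,d\zeta/\zeta^2$ at $p_\alpha$, and it is holomorphic off the orbit of $p_\alpha$.

\begin{definition}\label{def:curve}
An \emph{equivariant spectral curve} is a union of pieces, with a kernel $B$ and a meromorphic form $dy$. We require $dy$ to be holomorphic at the zeros of $dx$, with $dy(p_\alpha)\ne0$ for every color.

Its \emph{reduced local curve} has one disk for each color. The data on the disks are $dx$, $dy^\alpha$ and $(B,b_\alpha\otimes b_\beta)$, with the polar part of the last replaced by $\delta_{\alpha\beta}\,d\zeta\,d\zeta'/(\zeta-\zeta')^2$.
\end{definition}

The replacement matters only when $|W_p|=2$. In that case the original polar part is the average of $d\zeta\,d\zeta'/(\zeta\mp\zeta')^2$, which has the same even Taylor coefficients in $\zeta'$.

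Let $\omega_{g,n}$ be the outputs of the usual recursion on the reduced local curve, with recursion kernel $\frac12\int_{-\zeta}^{\zeta}B\big/\bigl((y(\zeta)-y(-\zeta))dx\bigr)$. For $g\ge2$ put
\[
 F_g=\frac1{2-2g}\sum_\alpha\Res_{p_\alpha}\Phi^\alpha\omega_{g,1},\qquad d\Phi^\alpha=y^\alpha dx .
\]

\subsection{The DOSS graph sum}

Define formal series by Gaussian expansion on the disks:
\[
 R^B_{\beta\alpha}(z)\sim-\sqrt{\frac z{2\pi}}\int e^{-\zeta^2/2z}\theta_\beta^\alpha,\qquad
 Y_\alpha(z)\sim\frac1{\sqrt{2\pi z}}\int e^{-\zeta^2/2z}dy^\alpha .
\]

\begin{theorem}[Eynard; Dunin-Barkowski--Orantin--Shadrin--Spitz]\label{thm:doss}
The matrix $R^B$ is symplectic. The stable $\omega_{g,n}$ are the components of the global forms given by \eqref{eq:mirror}, with $\Omega^\tau$ replaced by $\Omega[Y(0),R^B,z(Y(0)-Y(-z))]$.
\end{theorem}

\begin{proof}
This is the theorem of \cite{Eyn,DOSS} for local curves whose edge coefficients factor through $R^B$. The signs come from replacing $\psi$ by $-\psi$; compare \cite[\S7.3]{FLM}. The required factorization, which implies symplecticity, is the Gaussian expansion of
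\[
 (D\otimes1+1\otimes D)B=-\sum_\beta\theta_\beta\otimes\theta_\beta .
\]
To prove this identity, contract $B(p_1,p)\otimes B(p,p_2)/dx(p)$ in the two middle copies of $\fh$, and apply the residue theorem in $p$ on each piece. The orbits of $p_1$ and $p_2$ contribute $|W|$ times the terms on the left. The zeros of $dx$ contribute $|W|\sum\theta_\beta\otimes\theta_\beta$, summed over the colors of the piece. The poles of $dx$ contribute nothing.
\end{proof}

\begin{lemma}\label{lem:determine}
An equivariant spectral curve is a mirror curve at $\tau$ if and only if its colors can be indexed so that $R^B=R$ and $Y=R^\sT v$.
\end{lemma}

\begin{proof}
Sufficiency follows from Theorem~\ref{thm:doss}. The forms $D^k\theta_\alpha$ are linearly independent, as their leading poles show. So for necessity it suffices to prove that the $\psi$-integrals of $\Omega[v,R,T]$ with $n>0$ determine $v$, $R$ and $T$.

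The case $(g,n)=(0,3)$ determines $v$. Suppose that two pairs $(R,T)$ with the same integrals first differ by $(Az^k,tz^{k+1})$. The degree-$k$ part of the difference of the CohFTs is then linear in $(A,t)$. It consists of leg terms, one-edge terms and a $\kappa_k$ term.

On $\Mbar_{0,k+3}$, take the inputs $\te_\beta,\te_\alpha,\dots,\te_\alpha$ with $\beta\ne\alpha$. Only the term $A_{\alpha\beta}\psi_1^k$ survives, so $A$ is diagonal. By symplecticity, $A=0$ unless $k$ is odd. Now take all inputs equal to $\te_\alpha$. By Mumford's formula, the difference is $v_\alpha^{2-2g-n}(a\kappa_k+b\operatorname{ch}_k\mathbb E)$. Here $a,b$ do not depend on $(g,n)$, and they both vanish only if $A_{\alpha\alpha}=t_\alpha=0$. Integration over $\Mbar_{0,k+3}$ gives $a=0$. For $k=2g-1$, the nonvanishing of $\int_{\Mbar_{g,1}}\psi^{g-1}\operatorname{ch}_{2g-1}\mathbb E$ \cite{Fab} gives $b=0$.
\end{proof}

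\section{Necessity of the age condition}\label{sec:necessity}

\begin{theorem}\label{thm:necessity}
If $\cX$ has a mirror curve at some point of $\cU$, then the age condition holds.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:positive}, it suffices to realize the McKay form as a Gram matrix in a real inner product space.

\emph{Step 1: vanishing cycles.}
Let $C^\circ$ be the complement of the zeros and poles of $dx$. Let $Z$ be the space of finitely supported equivariant maps $C^\circ\to\fh$, with the positive definite product
\[
 (\epsilon,\epsilon')=|W|^{-1}\sum_p(\epsilon(p),\epsilon'(p)),
\]
summed over the pieces. The same formula pairs $Z$ with arbitrary equivariant functions.

For small $\zeta\ne0$, let $\epsilon_\alpha(\zeta)\in Z$ be supported on the orbits of the points $\pm\zeta$ near $p_\alpha$, with values $\pm|W_{p_\alpha}|b_\alpha$ at those points. Then $(F,\epsilon_\alpha(\zeta))=F^\alpha(\zeta)-F^\alpha(-\zeta)$ for every $F$. Let $\theta$ be the column $(\theta_\beta)_\beta$. Lemma~\ref{lem:determine} gives $R^B=R$. Comparing Gaussian moments with \eqref{eq:period}, we get
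\begin{equation}\label{eq:local}
 (\theta/dx,\epsilon_\alpha(\zeta))=-\sqrt{2\pi}\,I_\alpha(x),\qquad\zeta=\sqrt{2(x-x_\alpha)} .
\end{equation}

\emph{Step 2: transport.}
A path $\ell$ in $\bC$ moves a point $p\in C^\circ$ according to $dx(\dot p)=\dot\ell$. The poles are at infinite distance for $|dx|$, so the motion is defined unless it meets a zero. Where defined, it is injective and equivariant. It therefore transports elements of $Z$ and preserves their products. It is unchanged when $\ell$ is translated. Transport of $\epsilon_\alpha$ continues both sides of \eqref{eq:local} analytically.

The integrals of $dx$ between its zeros generate a countable group $\Pi$. Choose $x_*\in\Delta_0$ with $\re x_*>r$, so that the vertical line through $x_*$ and all segments $(x_\beta,x_*]$ avoid the countable set $\bigcup_\alpha(x_\alpha+\Pi+2\pi i\bZ)$. All the transports below are then defined. Let $\epsilon_{\alpha,m}$ be the transport of $\epsilon_\alpha$, with the principal branch of $\zeta$, along $x_\alpha\to x_*\to x_*-2\pi im$.

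\emph{Step 3: the Gram matrix.}
Put $k=n-m$. Let $\epsilon$ be the transport of $\epsilon_\alpha$ along
\[
 x_\alpha\to x_*\to x_*+2\pi ik\to x_\beta+2\pi ik,
\]
stopped at $x=x_\beta+2\pi ik+\zeta^2/2$. Undoing the transport that defines $\epsilon_{\beta,n}$ gives $(\epsilon_{\beta,n},\epsilon_{\alpha,m})=(\epsilon_\beta(\zeta),\epsilon)$.

As $\zeta\to0$, each point in the support of $\epsilon$ tends to a point of $C^\circ$ or to a zero of $dx$. In the latter case its local coordinate is $\pm\zeta$. The polar part of $\theta_\beta$ therefore gives
\[
 (\theta_\beta/dx,\epsilon)=(\epsilon_\beta(\zeta),\epsilon)\,\zeta^{-3}+O(\zeta^{-1}).
\]
By \eqref{eq:local} and Proposition~\ref{prop:periods}(1), the left side is $c(k)_{\beta\alpha}\zeta^{-3}+O(\zeta^{-1})$. Hence $(\epsilon_{\beta,n},\epsilon_{\alpha,m})=c(n-m)_{\beta\alpha}$.
\end{proof}

\section{The B-model: the McKay curve}\label{sec:curve}

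In this section and the next we assume the age condition. We fix $u$ in the dense open set $\cU^\circ\subset\cU$ on which the numbers $\im u_\alpha$ are pairwise distinct.

\subsection{The root lattice and its covers}

Let $\Lambda$ be the quotient of $\bigoplus\bZ\delta_{\alpha,n}$ by the radical of the McKay form. It is a positive definite integral lattice, generated by vectors of squared length $2$. It has the isometry $\sh:\delta_{\alpha,n}\mapsto\delta_{\alpha,n+1}$.

Cut the $x$-plane along the rays $x_\alpha+2\pi in+\bR_{\le0}$. Glue the constant system $\Lambda$ across each ray by the reflection in $\delta_{\alpha,n}$. The result is a local system on the complement of the points $x_\alpha+2\pi in$. Translation by $2\pi i$ lifts to it through $\sh$. The roots attached to one disk $\Delta_n$ are mutually orthogonal, since $c(0)=2$.

Join two generators when their product is nonzero. The connected components of this graph decompose $\Lambda$ into irreducible root lattices, which form finitely many $\sh$-orbits. Choose a component $\Lambda_0$ in each orbit, and let $k\bZ$, with $k\ge0$, be its stabilizer. The local system with fiber $\Lambda_0$ descends to $\bC/2\pi ik\bZ$. It has one branch point for each $\alpha$ that occurs in the component. We attach one piece to $\Lambda_0$.

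\emph{Finite rank.} The monodromy group $W\subset O(\Lambda_0)$ is finite. Let $C$ be the compactification of the associated connected Galois cover, and put $\fh=\Lambda_0\otimes\bR$. The zeros of $dx$ are simple, and their stabilizers are generated by reflections.

\emph{Infinite rank.} Here $k>0$, because for $k=0$ each $\alpha$ occurs at most once in the component. By \cite[\S\S8--9]{LN}, the roots of $\Lambda_0$ are $\{e_i-e_j\}$ (type $A_\infty$) or $\{\pm e_i\pm e_j\}$ (type $D_\infty$), for an infinite orthonormal family $e_i$. Moreover, every automorphism is a signed permutation. Take the branched cover of the cylinder with fiber $\{\pm e_i\}$. Let $W=\bZ_2$ act by $e_i\mapsto-e_i$, and let $\fh$ be the sign representation. Each reflection acts as two disjoint transpositions, so it gives one free orbit of simple zeros of $dx$.

\begin{lemma}\label{lem:compact}
In the infinite rank case, the cover is the complement of the poles of a meromorphic form $dx$ on a compact curve $C$. Each component of $C$ contains a pole of order at least two.
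\end{lemma}

\begin{proof}
Every $e_i$ occurs in some generator, so $\sh^k$ has finitely many orbits on the fiber. Over a horizontal fundamental strip, all but finitely many sheets are unbranched. Along each infinite orbit, the distant sheets stack to form one upper and one lower half-plane. Thus the cover is glued by translations from finitely many half-planes and horizontal strips.

It follows that there are finitely many ends. Each is either a half-cylinder or a cyclic chain of strips and $2m$ half-planes. These are the flat models of $d(a\log t)$ and $d(t^{-m}+a\log t)$ near $t=0$, where $2\pi ia$ is the translation around the end; see \cite{Boi}. Adding the points $t=0$ gives $C$.

The reflections act transitively on the indices $i$. So each component has infinitely many sheets, and hence contains a half-plane.
\end{proof}

The \emph{McKay curve} is the union of these pieces. It has exactly one color for each $\alpha\in\Irr G$. Every pole of $dx$ is the limit of a horizontal ray.

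\subsection{Admissible forms}

Call a meromorphic form $\omega$ \emph{admissible} if the function $\omega/dx$ has poles only at the zeros of $dx$, with polar parts odd in $\zeta$. The forms $\theta_\alpha$ are admissible for any kernel, and $D$ preserves admissibility.

The function $\omega/dx$ is a section of the dual of the local system. Pairing it with $\delta\in\Lambda_0$ gives a multivalued function $\langle\omega,\delta\rangle(x)$. In the infinite rank case, $\langle\omega,e_i\rangle$ is the value of $\omega/dx$ on the sheet $e_i$. We extend the notation to $\Lambda$ by $\langle\omega,\sh\delta\rangle(x)=\langle\omega,\delta\rangle(x-2\pi i)$.

Write $\delta_\alpha=\delta_{\alpha,0}$, and use near $p_\alpha$ the primitive of $dx$ with $x(p_\alpha)=x_\alpha$. We choose the sign of $b_\alpha$ so that
\[
 \langle\omega,\delta_\alpha\rangle(x)=\frac{\omega^\alpha}{dx}(\zeta)-\frac{\omega^\alpha}{dx}(-\zeta),\qquad\zeta=\sqrt{2(x-x_\alpha)} .
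\]
If $\omega$ is admissible, the branches of this function are uniformly bounded outside $\bigcup_n\Delta_n$. At a branch point, the pairing of $\omega$ with an invariant vector is holomorphic, because the polar parts are odd. Hence
\begin{equation}\label{eq:PL}
 \langle\omega,\delta_\alpha\rangle(x)-\frac12\sum_\beta c(n)_{\beta\alpha}\langle\omega,\delta_\beta\rangle(x-2\pi in)
 \quad\text{is holomorphic on }\Delta_n .
\end{equation}

Let $\Gamma_\alpha^\pm$ be the path through $p_\alpha$ on which $\pm(x-x_\alpha)\ge0$, with a small detour around $p_\alpha$. It meets no other zero and ends at poles of $dx$. Orient $\Gamma_\alpha^+$ by increasing $\zeta$. An integral of $\omega$ over $\Gamma^\pm_\alpha$ means the integral of $\omega^\alpha$. Put
\[
 \Gamma_h=\sum_\alpha\chi_\alpha(h)\Gamma_\alpha^+ .
\]

\begin{lemma}\label{lem:forms}
Let $\omega$ be admissible.
\begin{enumerate}
\item Suppose that $\omega$ is holomorphic at the poles of $dx$, and that $\int_{\Gamma_\alpha^+}\omega=0$ for all $\alpha$. Then $\omega$ has a unique meromorphic primitive $f$ that tends to zero along all rightward horizontal rays, and $f\,dx$ is admissible. The same holds for $\Gamma^-_\alpha$ and leftward rays.
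\item For the rightward primitive in (1), suppose that $f\,dx$ is holomorphic at the zeros of $dx$. Suppose also that each $\langle f\,dx,\delta_\alpha\rangle$ is $O(|x|^{-1-\varepsilon})$ in both sectors. Then $f\,dx$ is holomorphic everywhere.
\item If $\omega$ is holomorphic at the zeros of $dx$ and all $\omega(p_\alpha)$ vanish, then $\omega/dx$ is locally constant. If in addition $\omega$ has at most simple poles, then $\omega=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $f(p)=-\int_p^{\infty}\omega$ along the rightward ray from $p$. This is an equivariant primitive away from the rays that run into a zero of $dx$. The form $\omega$ has no residues. Across a ray that runs into $p_\alpha$, the jump of $f$ is, up to sign, the vector-valued integral of $\omega$ over $\Gamma_\alpha^+$. This vector is a multiple of $b_\alpha$, since a nontrivial stabilizer reverses the path. So it vanishes by hypothesis, and $f$ extends to the whole curve.

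(2) The bound holds for every flat section over the right half-plane as $x\to+\infty$, because the $\delta_{\alpha,n}$ generate $\Lambda$. It also holds over the left half-plane as $x\to-\infty$. Indeed, continue each $\delta_{\alpha,n}$ to the left through $\Delta_n$. The reflections in these vectors generate the monodromy group. Their span is therefore a local subsystem containing all the generators, so it is everything.

In finite rank and in type $D_\infty$, it follows that $f=O(|x|^{-1-\varepsilon})$ on each sheet. Then $f\,dx$ is integrable along a path into each pole, and is holomorphic.

In type $A_\infty$ we know the bound only for differences between two sheets $e_i,e_j$. These sheets cover a component $C'$, and the other component, if there is one, is its image under $W$. Let $P\in C'$ be a pole of order $m+1\ge2$, with a coordinate $t$ such that $x\sim t^{-m}$. It is approached by $m$ rightward and $m$ leftward directions, given by the branches of $x^{-1/m}$. Thus $f(P)=0$. Comparing adjacent branches gives $f=c_Pt^m+O(t^{m+1})$.

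Comparison with this pole shows that $f$ also vanishes at the simple poles of $dx$. It decays exponentially in $x$ there, and we put $c_P=0$ at those poles. Now $xf\to c_P$ at every pole, so the bound on differences makes all the $c_P$ equal. The residue of $f\,dx$ at a pole of order $m+1$ is $-mc_P$. The residue theorem on $C'$ forces $c_P=0$, and hence $f\,dx$ is holomorphic.

(3) By equivariance, the value of $\omega/d\zeta$ at $p_\alpha$ is a multiple of $b_\alpha$, so it is zero. Thus $\omega/dx$ has no poles and is locally constant. On a piece of finite rank, its value lies in $\fh_\bC^W=0$. On a piece of infinite rank, it vanishes at a multiple pole of $dx$ if $\omega$ has at most simple poles.
\end{proof}

\section{The $R$-matrix comparison}\label{sec:compare}

\subsection{Oscillatory integrals}

For an admissible form $\omega$, define row vectors $J^\pm(\omega)$ by
\[
 J_\alpha^\pm(\omega)=\frac1{\sqrt{2\pi s}}\int_{x_\alpha}^\infty e^{-sx}\langle\omega,\delta_\alpha\rangle\,dx ,
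\]
along rays in the right and left sectors. They are holomorphic for $|\arg(\pm s)|<3\pi/4$. For $\re s>0$, the integral in $J^+_\alpha$ is $\int_{\Gamma_\alpha^+}e^{-sx}\omega$. Integration by parts gives $J^\pm(D\omega)=sJ^\pm(\omega)$.

For a column of forms, $J^\pm$ is a matrix. As $s\to\infty$ with $\pm\re s\ge0$, we have
\begin{equation}\label{eq:asymp}
 -J^\pm(\theta)e^{-sU}\sim R^B,\qquad sJ^\pm(dy)e^{-sU}\sim Y^\sT .
\end{equation}
If $\omega$ is holomorphic at the poles of $dx$, then $J^\pm(\omega)=O(|s|^{-1/2})$ as $s\to0$ in these half-planes. In that case $\sqrt{2\pi s}\,J_\alpha^\pm(\omega)$ tends to $\int_{\Gamma_\alpha^\pm}\omega$, for the appropriate orientation.

\begin{lemma}\label{lem:laurent}
For admissible $\omega$, the two functions $J^\pm(\omega)(\cR^\pm)^{-1}$ are restrictions of one Laurent polynomial $Q(\omega)$ in $s$. If $\omega$ is holomorphic at the zeros of $dx$, then $Q_\alpha(\omega)=\omega(p_\alpha)s^{-1}+O(s^{-2})$ at infinity.
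\end{lemma}

\begin{proof}
Let $s\in-i\bR_{>0}$, so that $e^{-sx}$ decays as $\im x\to+\infty$. Deform the ray of direction $\pi/4$ to the ray of direction $3\pi/4$. The uniform bound on $\langle\omega,\delta_\alpha\rangle$ justifies this at infinity. The deformation leaves a loop around a cut of direction $3\pi/4$ from each point $x_\beta+2\pi in$ with $n>0$. By \eqref{eq:PL}, the jump across that cut is $c(n)_{\beta\alpha}\langle\omega,\delta_\beta\rangle(x-2\pi in)$. The other branch points in $\Delta_0$ contribute nothing. Therefore
\[
 J^+(\omega)=J^-(\omega)\Bigl(1+\sum_{n>0}c(n)e^{-2\pi ins}\Bigr)=J^-(\omega)\,\sK(e^{-2\pi is})^\sT .
\]
For $s\in i\bR_{>0}$, the same argument in the lower half of the $x$-plane gives $J^+(\omega)=J^-(\omega)\sK(e^{2\pi is})$.

By \eqref{eq:jump}, the matrices $\cR^\pm$ satisfy the same relations. So $Q(\omega)$ is holomorphic on $\bC^\times$. It has polynomial growth at $0$, by \eqref{eq:rho} and the bound $J^\pm(\omega)=O(|s|^{-3/2})$. At infinity, write $Q=(J^\pm e^{-sU})(\cR^\pm e^{-sU})^{-1}$. Stationary phase and Proposition~\ref{prop:periods}(2) give polynomial growth and the stated leading term.
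\end{proof}

\subsection{The kernel}

\begin{theorem}[$R$-matrix comparison]\label{thm:kernel}
The McKay curve has a unique kernel $B$ such that
\begin{equation}\label{eq:Acycles}
 \int_{\Gamma_h}B=0\qquad\text{whenever }\age(h)-\age(h^{-1})=1 .
\end{equation}
For this kernel $-J^\pm(\theta)=\cR^\pm$, and hence $R^B=R$.
\end{theorem}

\begin{proof}
\emph{Step 1: an arbitrary kernel.}
Take any kernel $B_0$, with column of second-kind forms $\theta^0$. Near $s=0$, the matrices $J^\pm(\theta^0)$, $\cR^\pm$ and $(\cR^\pm)^{-1}$ are all $O(|s|^{-1/2})$; here we use $|\rho_\pm|\le1/2$. So $-Q(\theta^0)$ has at most a simple pole at $0$. It tends to $1$ at infinity. Thus there is a constant matrix $M$ with
\begin{equation}\label{eq:M}
 -J^\pm(\theta^0)=(1+M/s)\cR^\pm .
\end{equation}
It follows that $R^{B_0}=(1+Mz)R$. Both $R^{B_0}$ and $R$ are symplectic, so $M=M^\sT$ and $M^2=0$.

\emph{Step 2: a holomorphic correction.}
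By \eqref{eq:M}, as $s\to0$,
\[
 J^\pm(M\theta^0)=-M\cR^\pm=s\bigl(J^\pm(\theta^0)+\cR^\pm\bigr)=O(|s|^{1/2}).
\]
So the integrals of $M\theta^0$ over the $\Gamma_\alpha^+$ vanish. Let $f$ be the column of rightward primitives of $M\theta^0$ from Lemma~\ref{lem:forms}(1), and put $\omega=f\,dx$. Then $\omega$ is holomorphic at the zeros of $dx$, and $\omega_\beta(p_\alpha)=-M_{\beta\alpha}$. Since $J^\pm(\omega)=-M\cR^\pm/s$, we obtain
\begin{equation}\label{eq:corrected}
 -J^\pm(\theta^0-\omega)=\cR^\pm .
\end{equation}
By Proposition~\ref{prop:periods}(2) and injectivity of the Laplace transform,
\[
 \langle\omega,\delta_\alpha\rangle=\langle\theta^0,\delta_\alpha\rangle+\sqrt{2\pi}\,I_\alpha .
\]
The first term on the right is $O(|x|^{-1-\varepsilon})$ in both sectors, because $\theta^0$ is holomorphic at the poles of $dx$. The second has the same bound, by Proposition~\ref{prop:periods}(3). Lemma~\ref{lem:forms}(2) shows that $\omega$ is holomorphic.

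Choose a symmetric matrix $M'$ with $MM'M=M$. It exists because a complex symmetric matrix is congruent to a diagonal one. The primitive depends linearly on the form, so $MM'\omega=\omega$. The kernel
\[
 B=B_0+\sum_{\alpha,\beta}M'_{\alpha\beta}\,\omega_\alpha\otimes\omega_\beta
\]
has $\theta=\theta^0-MM'\omega=\theta^0-\omega$. Now \eqref{eq:corrected} and \eqref{eq:asymp} give $-J^\pm(\theta)=\cR^\pm$ and $R^B=R$.

\emph{Step 3: the normalization.}
If $\sigma(h)=1$, then $\rho_+(h)=1/2$. So $\sqrt s\,\cR^+\phi_h\to0$ as $s\to0$, which gives $\int_{\Gamma_h}\theta_\beta=0$ for all $\beta$. These numbers are the values of the form $\int_{\Gamma_h}B$ at the $p_\beta$. That form has at most simple poles, located at poles of $dx$. It vanishes by Lemma~\ref{lem:forms}(3).

\emph{Step 4: uniqueness.}
Let $\omega$ now be any holomorphic form with $\int_{\Gamma_h}\omega=0$ whenever $\sigma(h)=1$. It suffices to show that $\omega=0$. We have
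\[
 Q(\omega)L\phi_h=J^\pm(\omega)\phi_h/\Theta^\pm_h .
\]
For at least one sign, the right side is $o(1/s)$ as $s\to0$ along the real axis. If $\sigma(h)<1$, this holds because one of $\rho_\pm(h)$ is less than $1/2$. If $\sigma(h)=1$, it holds because the period vanishes. So $Q(\omega)$ is regular at $0$. It vanishes at infinity, and hence is zero. Lemmas~\ref{lem:laurent} and~\ref{lem:forms}(3) give $\omega=0$.
\end{proof}

\subsection{The form $dy$ and the mirror map}

\begin{proposition}\label{prop:dy}
There is an admissible form $dy$, holomorphic at the zeros of $dx$, such that for all $h\in G$,
\begin{equation}\label{eq:dy}
 \lim_{s\downarrow0}\frac{\sqrt{s/2\pi}}{\Theta_h^+(s)}\int_{\Gamma_h}e^{-sx}dy=\frac{\delta_{h,1}}{\sqrt{\mathbf e}} .
\end{equation}
It is unique up to a locally constant multiple of $dx$, which does not affect the recursion. It satisfies $Y=R^\sT v$. The expression under the limit is entire in $s$, and its derivative at $0$ is the flat coordinate $(\tau,\phi_h)$.
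\end{proposition}

\begin{proof}
Put $\omega=-\sum_\beta v_\beta\theta_\beta$. By Theorem~\ref{thm:kernel}, $J^\pm(\omega)=v^\sT\cR^\pm$. Hence
\[
 J^\pm(\omega)\phi_h=\Theta_h^\pm(s)\,(\one,S(s)\phi_h)
 =\Theta_h^\pm(s)\Bigl(\frac{\delta_{h,1}}{\sqrt{\mathbf e}}+s(\tau,\phi_h)+O(s^2)\Bigr).
\]
Since $\rho_+(1)+\rho_-(1)=0$, we can choose a sign with $\rho_\pm(1)\ge0$. For this sign $\sqrt s\,J^\pm(\omega)\phi_h\to0$ for every $h$. Lemma~\ref{lem:forms}(1) gives a primitive $f$ of $\omega$, and we put $dy=f\,dx$. Then $sJ^+(dy)=v^\sT\cR^+$. Together with \eqref{eq:asymp}, this proves all the assertions except uniqueness.

If $\omega'$ is the difference of two solutions, then $sQ(\omega')$ is a polynomial in $1/s$ that tends to zero as $s\downarrow0$. So it vanishes, and Lemma~\ref{lem:forms}(3) applies.
\end{proof}

\section{Descendant remodeling and free energies}\label{sec:remodel}

\begin{theorem}[The age criterion]\label{thm:main}
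Let $G$ be a finite group, and let $V$ be a representation of $G\times\bC^\times$ with no zero weight. The following are equivalent.
\begin{enumerate}
\item $|\age(\gamma)-\age(\gamma^{-1})|\le1$ for all $\gamma\in G\times S^1$.
\item $[V/G]$ has a mirror curve at every point of $\cU^\circ$.
\item $[V/G]$ has a mirror curve at some point of $\cU$.
\end{enumerate}
When they hold, the McKay curve, with $B$ and $dy$ normalized by \eqref{eq:Acycles} and \eqref{eq:dy}, is a mirror curve at each point of $\cU^\circ$.
\end{theorem}

\begin{proof}
Under (1), Theorem~\ref{thm:kernel} and Proposition~\ref{prop:dy} verify the conditions of Lemma~\ref{lem:determine}. Clearly (2) implies (3), and (3) implies (1) by Theorem~\ref{thm:necessity}.
\end{proof}

\begin{theorem}[Descendants and free energies]\label{thm:desc}
Assume the age condition, and take the McKay curve at a point of $\cU^\circ$. For $n>0$, $2g-2+n>0$ and $\re s_j>0$,
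\begin{multline*}
 \int_{\Gamma_{h_1}\times\dots\times\Gamma_{h_n}}e^{-\sum_js_jx(p_j)}\,\omega_{g,n}(p_1,\dots,p_n)\\
 =(-1)^{g-1+n}\prod_{j=1}^n\sqrt{2\pi s_j}\,\Theta^+_{h_j}(s_j)\cdot
 \Bigl\langle\!\!\Bigl\langle\frac{\phi_{h_1}}{1-s_1\bar\psi},\dots,\frac{\phi_{h_n}}{1-s_n\bar\psi}\Bigr\rangle\!\!\Bigr\rangle^\tau_{g,n}.
\end{multline*}
For $g\ge2$, one has $F_g=(-1)^{g-1}\int_{\Mbar_g}\Omega^\tau_{g,0}$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:kernel} gives
\[
 \int_{\Gamma_h}e^{-sx}D^k\theta_\beta=-\sqrt{2\pi s}\,\Theta_h^+(s)\,s^k\,(\te_\beta(\tau),S(s)\phi_h).
\]
Substituting this in \eqref{eq:mirror} and using \eqref{eq:ancdesc} proves the first formula.

For the second, put $\ell(\omega)=\sum_\alpha\Res_{p_\alpha}\Phi^\alpha\omega^\alpha$. We have $\ell(\theta_\beta)=0$, because $d\Phi^\beta$ vanishes at $p_\beta$. One integration by parts gives $\ell(D\theta_\beta)=-dy(p_\beta)=-v_\beta$. For $k\ge2$, two integrations by parts give
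\[
 \ell(D^k\theta_\beta)=\sum_\alpha\Res_{p_\alpha}\frac{dy^\alpha}{dx}\,(D^{k-2}\theta_\beta)^\alpha .
\]
On each piece, this is $1/|W|$ times the sum of the residues of the scalar form $(dy/dx,D^{k-2}\theta_\beta)$ at the zeros of $dx$. That form has no other poles, so the sum vanishes. Now \eqref{eq:mirror} and the dilaton equation give
\[
 \ell(\omega_{g,1})=(-1)^g\int_{\Mbar_{g,1}}\psi_1\Omega^\tau_{g,1}(\one)=(-1)^g(2g-2)\int_{\Mbar_g}\Omega^\tau_{g,0}.\qedhere
\]
\end{proof}

\section{Solutions of the age condition}\label{sec:examples}

A summand $E\oplus E^\vee$ of the $G\times\bT$-module $V$ does not affect $\sigma$. Conversely, the values of $\sigma$ almost everywhere determine $V$ up to such summands. Indeed, they determine each $\sK_h$, by the proof of Lemma~\ref{lem:positive}. The series $\log\sK_h$ then determine the virtual representation $V_+-V_-^\vee$, one weight at a time.

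If $\gamma$ fixes no nonzero vector, then $\sigma(\gamma)=2\age(\gamma)-N$, so
\begin{equation}\label{eq:det}
 e^{\pi i\sigma(\gamma)}=(-1)^N\det\gamma .
\end{equation}
Under the age condition, this determines $\sigma(\gamma)$ unless the right side is $-1$. We draw two consequences of \eqref{eq:age}, writing $\mathsf D=\det V$.
\begin{itemize}
\item[(i)] If $\sum w_j\ne0$, then up to summands $E\oplus E^\vee$, the representation $V$ is $\mathsf D$ for odd $N$ and $\mathsf D^2\oplus\mathsf D^{-1}$ for even $N$. Indeed, these models satisfy \eqref{eq:age} and have the same right side in \eqref{eq:det}.
\item[(ii)] If $\sum w_j=0$ and $(-1)^N\det h\ne-1$, then $\sigma$ is constant almost everywhere on $hS^1$. Hence $\sK_h=1$, and $(-1)^N\det h=1$.
\end{itemize}

\begin{proposition}[Threefolds]\label{prop:three}
For $N=3$, the age condition holds exactly in the following cases.
\begin{enumerate}
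\item $G\times\bT$ acts through $SL(V)$.
\item The weights are $(w,w,-2w)$, and $G$ preserves the cubic $z_1z_2z_3$ in suitable coordinates with these weights.
\item $V=E'\oplus E\oplus E^\vee$ for two characters $E,E'$ of $G\times\bT$.
\end{enumerate}
In particular, for nonabelian $G\subset SL(3,\bC)$, a mirror curve exists if and only if $\sum w_j=0$. For irreducible $G$ none exists.
\end{proposition}

\begin{proof}
In case (1), if $\gamma$ acts nontrivially, then $\age(\gamma)$ and $\age(\gamma^{-1})$ are positive integers with sum at most $3$. In case (2), each $\gamma$ either lies in $SL(V)$ or exchanges the first two axes. In the latter case its eigenvalues are $t,-t,t^{-2}$, and $\sigma(\gamma)=0$. Case (3) is immediate.

Conversely, assume \eqref{eq:age}. If $\sum w_j\ne0$, then (i) gives case (3). Otherwise, after inverting $\bT$ if necessary, the weights are $(a,b,-a-b)$ with $a,b>0$. Suppose that case (1) fails. By (ii), every $h$ outside $SL(V)$ has $\det h=-1$ and $\sK_h=1$. The latter forces $a=b$ and $\operatorname{tr}(h|V_+)=0$. So $V_+$ is induced from a character of the index-two subgroup $\ker\det$. That subgroup is then diagonal, and the other elements exchange the first two axes. The values of $\det$ show that $z_1z_2z_3$ is preserved.

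The last statements follow because $G$ acts through an abelian group in case (3), and because the weights are all equal when $G$ is irreducible.
\end{proof}

\begin{proposition}[Polyhedral fivefolds]\label{prop:poly}
Let $G\subset SL(3,\bC)$ be irreducible. Then $[\bC^3/G]\times\bC^m$ has a mirror curve for some $m$ and some weights if and only if $G$ is conjugate to a subgroup of $SO(3)$. In that case the weights $(1,1,1,-1,-2)$ work. The lattice $\Lambda$ is then $E_6$, $E_7$ or $E_8$, for $G$ tetrahedral, octahedral or icosahedral.
\end{proposition}

\begin{proof}
By \eqref{eq:rho}, the age condition gives $|\dim V_+^h-\dim V_-^h|\le1$. The summand $\bC^3$ has a single weight. Comparing $h$ with $1$ shows that each $h$ fixes a nonzero vector in $\bC^3$. Its eigenvalues are then $1,e^{\pm i\vartheta}$, so the character is real. The dimension is odd, so the representation is orthogonal.

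Conversely, for the stated weights, $hq$ has eigenvalues $q,q^{-1},qe^{i\vartheta},qe^{-i\vartheta},q^{-2}$. The first two do not contribute to $\sigma$, and the last three have product $1$. So \eqref{eq:age} holds.

Here $\sK_h=(1-2q\cos\vartheta+q^2)/(1-q^2)$. Thus $c(n)=2$ for even $n$ and $c(n)=1-A$ for odd $n$, where $A$ is the McKay matrix of $\bC^3$. The vectors $\delta_{\alpha,0},\delta_{\alpha,1}$ generate $\Lambda$. Their Gram matrix has eigenvalues $2\pm2\cos\vartheta$, so the ranks are $6,7,8$. Name the irreducible representations by their dimensions, with $3$ the defining one, and write $\alpha_n$ for $\delta_{\alpha,n}$. Up to signs, the following vectors form Dynkin diagrams of type $E$.
\[
\begin{array}{l|c|lll}
 &\text{center}&\multicolumn{3}{l}{\text{arms}}\\\hline
 \text{tetrahedral}&3_0&(1''_1)&(1_1,1_0)&(1'_1,1'_0)\\
 \text{octahedral}&3_0&(2_1)&(1_1,1_0)&(3'_1,1'_0,1'_1)\\
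 \text{icosahedral}&5_0&(4_1)&(3'_1,4_0)&(3_1,1_0,1_1,3_0)
\end{array}
\]
They generate $\Lambda$, because $E_6,E_7,E_8$ have no proper even overlattices.
\end{proof}

\begin{proposition}[Hodge integrals]\label{prop:hodge}
Let $G=1$ and $V\neq0$, and suppose that no two weights are opposite. The age condition holds if and only if, up to an overall sign, the weights are $(a)$, $(2a,-a)$, or $(b_1,\dots,b_{k+1},-a_1,\dots,-a_k)$, where $a_i,b_j>0$, $\sum a_i=\sum b_j$, and
\[
 \frac{(a_1n)!\cdots(a_kn)!}{(b_1n)!\cdots(b_{k+1}n)!}\in\bZ\qquad\text{for all }n\ge0 .
\]
\end{proposition}

\begin{proof}
The case $\sum w_j\ne0$ is (i). If $\sum w_j=0$, then (ii) shows that $N$ must be odd. Also $|\rho_\pm(1)|\le1/2$ requires the weights to have the stated signs. For such weights and generic $t$,
\[
 \sigma(e^{2\pi it})=2f(t)-1,\qquad f(t)=\sum\lfloor a_it\rfloor-\sum\lfloor b_jt\rfloor .
\]
Since $\sigma$ is odd in $t$, the age condition is equivalent to $f\ge0$. By Landau's criterion \cite[\S3]{Bob}, this is equivalent to integrality.
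\end{proof}

Bober \cite[Theorem~1.2]{Bob} classified these ratios. Up to scaling, there are three infinite families and $52$ sporadic cases.

\begin{example}
Let $G\subset GL(E)$ be finite with $\dim E=2$, and let $\bT$ act on $E$ by scalars. For $k\ge2$, put
\[
 V=\operatorname{Sym}^kE\oplus(\operatorname{Sym}^{k-2}E\otimes\det E)^\vee\oplus(\det E)^{-k}.
\]
Suppose that $\gamma$ has eigenvalues $t_1,t_2$ on $E$. After inverse pairs are removed, its eigenvalues on $V$ are $t_1^k,t_2^k,(t_1t_2)^{-k}$. So $[V/G]$ is a Calabi--Yau orbifold of dimension $2k+1$ with a mirror curve.
\end{example}

\appendix

\section{The binary dihedral case}\label{app:toda}

Let $\Gamma\subset SU(2)$ be finite and nonabelian, and let $V=\bC^2\oplus\bC$ have weights $(1,1,-2)$. Then $c(n)=2$ for even $n$, and $-c(n)$ is the adjacency matrix of the affine Dynkin diagram for odd $n$. The diagram is bipartite, so $\Lambda$ has two components, exchanged by $\sh$, and $\sh^2=1$. Each component is the finite root lattice, generated by the affine simple roots.

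Thus the McKay curve is a Weyl group cover of the line with coordinate $\lambda=e^{-x/2}$. It is unramified over $\lambda=0$. Its monodromy at $\lambda=\infty$ is a product of the reflections in all the affine simple roots. Since the diagram is a tree, the order of the factors does not affect the conjugacy class. This description covers the types $D_l,E_6,E_7,E_8$.

In type $D_l$, taking the $e_1$-component identifies equivariant forms with anti-invariant forms on the cover with fiber $\{\pm e_i\}$. The $b_\alpha$-components become the odd parts at the ramification points, so $R^B$ and $Y$ are unchanged. The monodromy at infinity has one positive cycle of length $l-2$ and two negative cycles of length $1$. By Riemann--Hurwitz, the quotient by $\pm1$ is rational, and the double cover is branched only at its two simple poles. In suitable coordinates,
\[
 \lambda=K\,\frac{\prod_{i=1}^l(w-c_i)}{w^2-4},\qquad w=\mu+\mu^{-1}.
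\]
This is the Toda curve of \cite{FLM}. It has no holomorphic forms, so $B$ is the Prym kernel.

Since $\rho_+(1)=1/2$, the construction in Proposition~\ref{prop:dy} shows that $dy$ is regular over $\lambda=0$. It has at most simple poles over $\lambda=\infty$, and anti-invariance removes those at $\mu=\pm1$. Hence $dy=a\,d\mu/\mu$ for a constant $a$. The residue theorem for $dy^2/dx$ gives
\[
 -\frac{a^2}{2(l-2)}=\sum_\alpha v_\alpha^2=(\one,\one)=-\frac1{8(l-2)} .
\]
So $y=\pm\frac12\log\mu$, which is the function used in \cite{FLM} at $\nu=1$, up to the factor $\sqrt{-1}$. In this case Theorems~\ref{thm:main} and~\ref{thm:desc} give the descendant and higher-genus free-energy identities of that paper, with the mirror map expressed as in Proposition~\ref{prop:dy}.

\begin{thebibliography}{DNOPS}

\bibitem[Bal]{Bal} W. Balser, \emph{Formal power series and linear systems of meromorphic ordinary differential equations}, Springer, 2000.

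\bibitem[BJL]{BJL} W. Balser, W. B. Jurkat, D. A. Lutz, \emph{On the reduction of connection problems for differential equations with an irregular singular point to ones with only regular singularities, I}, SIAM J. Math. Anal. 12 (1981).

\bibitem[BH]{BH} F. Beukers, G. Heckman, \emph{Monodromy for the hypergeometric function ${}_nF_{n-1}$}, Invent. Math. 95 (1989).

\bibitem[Bob]{Bob} J. W. Bober, \emph{Factorial ratios, hypergeometric series, and a family of step functions}, J. London Math. Soc. 79 (2009); arXiv:0709.1977.

\bibitem[Boi]{Boi} C. Boissy, \emph{Connected components of the strata of the moduli space of meromorphic differentials}, Comment. Math. Helv. 90 (2015).

\bibitem[BB]{BB} G. Borot, A. Brini, \emph{Chern--Simons theory on spherical Seifert manifolds, topological strings and integrable systems}, Adv. Theor. Math. Phys. 22 (2018).

\bibitem[BKMP]{BKMP} V. Bouchard, A. Klemm, M. Mari\~no, S. Pasquetti, \emph{Remodeling the B-model}, Comm. Math. Phys. 287 (2009).

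\bibitem[BM]{BM} A. Brini, J. Ma, \emph{Integral and higher-genus quantum McKay correspondence in type D}, arXiv:2610.22359.

\bibitem[BMS]{BMS} A. Brini, J. Ma, I. A. B. Strachan, \emph{Dubrovin duality and mirror symmetry for ADE resolutions}, Proc. R. Soc. A 481 (2025).

\bibitem[Dub]{Dub} B. Dubrovin, \emph{Painlev\'e transcendents in two-dimensional topological field theory}, in The Painlev\'e Property, Springer, 1999.

\bibitem[DNOPS]{DNOPS} P. Dunin-Barkowski, P. Norbury, N. Orantin, A. Popolitov, S. Shadrin, \emph{Dubrovin's superpotential as a global spectral curve}, J. Inst. Math. Jussieu 18 (2019).

\bibitem[DOSS]{DOSS} P. Dunin-Barkowski, N. Orantin, S. Shadrin, L. Spitz, \emph{Identification of the Givental formula with the spectral curve topological recursion procedure}, Comm. Math. Phys. 328 (2014).

\bibitem[Eyn]{Eyn} B. Eynard, \emph{Invariants of spectral curves and intersection theory of moduli spaces of complex curves}, Commun. Number Theory Phys. 8 (2014).

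\bibitem[EMS]{EMS} B. Eynard, M. Mulase, B. Safnuk, \emph{The Laplace transform of the cut-and-join equation and the Bouchard--Mari\~no conjecture on Hurwitz numbers}, Publ. Res. Inst. Math. Sci. 47 (2011).

\bibitem[EO1]{EO} B. Eynard, N. Orantin, \emph{Invariants of algebraic curves and topological expansion}, Commun. Number Theory Phys. 1 (2007).

\bibitem[EO2]{EO2} B. Eynard, N. Orantin, \emph{Computation of open Gromov--Witten invariants for toric Calabi--Yau 3-folds by topological recursion, a proof of the BKMP conjecture}, Comm. Math. Phys. 337 (2015).

\bibitem[Fab]{Fab} C. Faber, \emph{A conjectural description of the tautological ring of the moduli space of curves}, in Moduli of Curves and Abelian Varieties, Vieweg, 1999.

\bibitem[FL]{FL} B. Fang, Z. Lan, \emph{All-genus mirror symmetry for the type-$D$ minimal resolution Calabi--Yau threefold}, arXiv:2611.11300.

\bibitem[FLM]{FLM} B. Fang, Z. Lan, J. Ma, \emph{Involution-equivariant topological recursion and mirror symmetry for the affine binary dihedral Calabi--Yau threefold}, arXiv:2607.07355.

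\bibitem[FLYZ]{FLYZ} B. Fang, C.-C. M. Liu, S. Yu, Z. Zong, \emph{Remodeling conjecture with descendants}, arXiv:2504.15696.

\bibitem[FLZ1]{FLZ1} B. Fang, C.-C. M. Liu, Z. Zong, \emph{All-genus open-closed mirror symmetry for affine toric Calabi--Yau 3-orbifolds}, Algebr. Geom. 7 (2020).

\bibitem[FLZ2]{FLZ2} B. Fang, C.-C. M. Liu, Z. Zong, \emph{On the remodeling conjecture for toric Calabi--Yau 3-orbifolds}, J. Amer. Math. Soc. 33 (2020).

\bibitem[GKL]{GKL} A. Giacchetto, R. Kramer, D. Lewa\'nski, \emph{A new spin on Hurwitz theory and ELSV via theta characteristics}, Selecta Math. 31 (2025).

\bibitem[Giv]{Giv} A. Givental, \emph{Semisimple Frobenius structures at higher genus}, Int. Math. Res. Not. (2001).

\bibitem[JK]{JK} T. Jarvis, T. Kimura, \emph{Orbifold quantum cohomology of the classifying space of a finite group}, Contemp. Math. 310 (2002).

\bibitem[KM]{KM} M. Kontsevich, Yu. Manin, \emph{Relations between the correlators of the topological sigma-model coupled to gravity}, Comm. Math. Phys. 196 (1998).

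\bibitem[LZ]{LZ} Z. Lan, Z. Zong, \emph{Twisted equivariant Gromov--Witten theory of the classifying space of a finite group}, arXiv:2309.01473.

\bibitem[LN]{LN} O. Loos, E. Neher, \emph{Locally finite root systems}, Mem. Amer. Math. Soc. 171 (2004).

\bibitem[Mil]{Mil} T. Milanov, \emph{The Eynard--Orantin recursion for simple singularities}, arXiv:1501.03677.

\bibitem[RV]{RV} F. Rodriguez-Villegas, \emph{Integral ratios of factorials and algebraic hypergeometric functions}, arXiv:math/0701362.

\bibitem[Tel]{Tel} C. Teleman, \emph{The structure of 2D semi-simple field theories}, Invent. Math. 188 (2012).

\bibitem[Tse]{Tse} H.-H. Tseng, \emph{Orbifold quantum Riemann--Roch, Lefschetz and Serre}, Geom. Topol. 14 (2010).

\bibitem[XZ]{XZ} D. Xiong, J. Zhou, \emph{Spectral curves for semisimple conformal Frobenius manifolds}, arXiv:2610.24985.

\end{thebibliography}

\end{document}
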